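# Uniform asymptotics of the finite-temperature sine kernel determinant, including the constant term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-temperature sine kernel determinant $D(x,s)$ up to a factor $1+o(1)$, uniformly as $\max(x,s)\to\infty$. In the one-gap phase, $\log D$ was known only up to an error $O(s)$, and only in part of the phase. We obtain all non-vanishing terms in the whole phase, in closed form. The results extend to a family of weights containing the Fermi weight.

## 1. Introduction and results

Let $\sigma(\lambda;s)=(1+e^{\lambda^2-s})^{-1}$. For $x>0$ and $s\in\mathbb R$, let $D(x,s)=\det(I-K_\sigma)$ on $L^2(\mathbb R)$, where
$$K_\sigma(\lambda,\lambda')=\sqrt{\sigma(\lambda;s)}\,\frac{\sin x(\lambda-\lambda')}{\pi(\lambda-\lambda')}\sqrt{\sigma(\lambda';s)} .$$
This is the gap probability of free fermions at positive temperature. Put
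$$P(s)=-\frac1\pi\int_{\mathbb R}\log(1-\sigma)\,d\lambda,\qquad n=P',\qquad c_0(s)=\frac12\int_{-\infty}^s n(t)^2dt,$$
$$l=\frac{\pi x}{2\sqrt s}\quad(s>0),\qquad y=\frac{\pi^2x^2-4s}{2\pi^{4/3}x^{2/3}} .$$
The *one-gap phase* is $0<l<1$, that is, $y<0$.

Let $D_{\sin}(t)$ be the determinant obtained by taking $x=t$ and $\sigma=1_{(-1,1)}$. Let $F_2$ be the GUE Tracy–Widom distribution. We use the Widom–Dyson expansion [Kr, Eh, DIKZ]
$$\log D_{\sin}(t)=-\tfrac12t^2-\tfrac14\log t+\tfrac1{12}\log2+3\zeta'(-1)+O(1/t),\qquad t\to\infty,\tag{1.1}$$
and the Tracy–Widom tail [DIK, BBD]
$$\Delta(y):=\log F_2(y)+\tfrac1{12}|y|^3+\tfrac18\log|y|-\tfrac1{24}\log2-\zeta'(-1)=O(|y|^{-3/2}),\qquad y\to-\infty.\tag{1.2}$$

### Previous results

The asymptotics for fixed $s$ are classical; see Its, Izergin, Korepin and Slavnov [IIKS]. For large $s$, the best results we know are those of Xu [Xu, Theorems 1–4]:

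1. $\log D=-xP(s)+c_0(s)+O(e^{-cx^2})$ for $s\le M_0x^2$, where $M_0<\pi^2/4$.
2. $\log D=-\frac12sx^2+\frac{\pi^2}{48}x^4+O(s)$ for $\delta\le l\le1-Ms^{-2/3}$, with $\delta>0$ fixed and $M$ large.
3. In the critical window $l-1=O(s^{-2/3})$, the first formula acquires a term $\log F_2$ and has error $O(s^{-1/6})$.
4. $D(x,s)/D_{\sin}(x\sqrt s)\to1$ when $s\to\infty$ with $x\sqrt s$ bounded.

Xu leaves open the range $s^{-1/2}\ll x\ll s^{1/2}$ and the extension to other weights. Del Vecchio Del Vecchio, Le Doussal and Schehr [DLS] recently rederived the leading order, and extended it to higher dimensions, by a non-rigorous Coulomb gas method.

### New results

**Theorem 1.** (a) As $s\to+\infty$, uniformly for all $0<x<\frac2\pi\sqrt s$,
$$\log D(x,s)=\log D_{\sin}(x\sqrt s)+\frac{\pi^2x^4}{48}-\frac18\log(1-l^2)+\Delta(y)+O(\varepsilon),$$
where
$$\varepsilon=\frac1{(1+x)\sqrt{s(1-l)+s^{1/3}}}=O(s^{-1/2}).$$

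(b) Fix $M>0$. As $x\to\infty$, uniformly for all real $s$ with $y\ge-M$,
$$\log D(x,s)=-xP(s)+c_0(s)+\log F_2(y)+O(x^{-4/3}).$$

The two parts cover every way in which $\max(x,s)$ can tend to infinity. Part (b) improves the error in the critical window from $s^{-1/6}$ to $s^{-2/3}$. Part (a) gives the constant term in the one-gap phase.

**Corollary 2.** As $s\to+\infty$, uniformly for $l<1$ and $x\sqrt s\,(1-l)^{3/2}\ge1$,
$$\log D=-\frac{sx^2}2+\frac{\pi^2x^4}{48}-\frac14\log x-\frac18\log\Big(s-\frac{\pi^2x^2}4\Big)+\frac{\log2}{12}+3\zeta'(-1)+O\Big(\frac1{x\sqrt s\,(1-l)^{3/2}}\Big).$$

We prove these results for a family of weights of the type used in [ChCR] for the Airy kernel. Let $\nu$ be a finite nonnegative measure with compact support in $(0,1)$, and set
$$F(t)=1+e^t+\int e^{\beta t}\,\nu(d\beta),\qquad \sigma(\lambda;s)=1-\frac1{F(s-\lambda^2)} .\tag{1.3}$$
The Fermi weight is the case $\nu=0$. Define $D,P,n,c_0$ as above. The function $n$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$. Let $\mu=\mu(x)$ be its inverse, and put
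$$G(x)=\tfrac12x^2\mu-xP(\mu)+c_0(\mu).$$
Finally, define a Bessel determinant on the whole real line by the Fredholm series of $\mathcal B(x)=\det(I+bK_0)_{L^2(\mathbb R)}$, where
$$b(\xi)=\frac1{F(-\xi)}-1_{\xi>0},\qquad K_0(\xi,\xi')=\frac12\int_0^xJ_0(t\sqrt\xi)J_0(t\sqrt{\xi'})\,t\,dt .$$

**Theorem 3.** For every weight (1.3), $\mathcal B(x)>0$, and Theorem 1 and Corollary 2 hold with $\pi^2x^4/48$ replaced by $2\log\mathcal B(x)$. As $x\to\infty$,
$$2\log\mathcal B(x)=G(x)+\tfrac13\log x+\tfrac16\log\tfrac\pi2-2\zeta'(-1)+O(x^{-4/3}).\tag{1.4}$$
For the Fermi weight, $\mathcal B(x)=e^{\pi^2x^4/96}$ for all $x>0$.

### Method

We fix a large $x$ and integrate in $s$, from the critical window up to $s=+\infty$. The Borodin–Okounkov identity gives the starting value (§4). We then fold the Riemann–Hilbert problem by $\lambda\mapsto\lambda^2$ and compare it with the Painlevé II problem. The resulting error is integrable up to $s=+\infty$ (§5). A reproducing kernel argument treats bounded $x$ and identifies the limit $s\to\infty$ (§6).

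The $g$-function and lenses are those of [Xu], which follows [CC]. An analogous crossover function for the Airy kernel was found in [CaCR].

Below, $\sigma$ is given by (1.3). The constants $c,C>0$ depend only on $\nu$ and on parameters declared fixed. Powers are principal unless stated otherwise, and $\sigma_1,\sigma_3$ are Pauli matrices.

## 2. Preliminaries

Put $v=\log F$. On $\mathbb R$ we have $0<v'<1$ and $v''>0$. Also:

- $|F(t)|\le F(\operatorname{Re}t)$ for all complex $t$;
- $F(t)-1=O(e^{c\operatorname{Re}t})$ in every left half-plane;
- in some right half-plane, $v$ is analytic and $v(t)=t+O(e^{-c\operatorname{Re}t})$.

Thus $v''$ is a probability density of mean zero, decaying exponentially with all its derivatives. We have
$$P(s)=\frac1\pi\int v(s-u^2)\,du=\frac4{3\pi}\int v''(t)(s-t)_+^{3/2}dt .$$
Expanding in $t$ gives $P^{(j)}(s)=\frac{d^j}{ds^j}\frac4{3\pi}s^{3/2}+O(s^{-1/2-j})$ as $s\to\infty$. Hence
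$$\mu(x)=\tfrac14\pi^2x^2+O(x^{-2}),\qquad \mu'(x)=\tfrac12\pi^2x\,(1+O(x^{-4})).\tag{2.1}$$

We quote three results.

**(A) The Borodin–Okounkov identity** [BC]. By Fourier transformation, $D$ is the Wiener–Hopf determinant on an interval of length $2x$ with symbol $e^{-V}$, where $V(k)=v(s-k^2)$ is real, even and Schwartz. Put
$$\mathcal C(k)=\frac1{2\pi i}\int\frac{V(u)}{u-k}du,\qquad \hat V(u)=\frac1{2\pi}\int Ve^{-iuk}dk,\qquad h(u)=\frac1{2\pi}\int\big(e^{V-2\mathcal C_+}-1\big)e^{iuk}dk .$$
Let $\mathsf H$ have kernel $h(2x+u+u')$ on $L^2(0,\infty)$. Then
$$\log D=-xP(s)+\int_0^\infty u\hat V(u)^2du+\log\det(I-\mathsf H^2).\tag{2.2}$$
The integral equals $c_0(s)$. Indeed, $\partial_kV=-2k\,\partial_sV$ gives $u\hat V=-2\partial_u\partial_s\hat V$. So the integral has $s$-derivative $2(\partial_s\hat V(0))^2=n^2/2$, and it vanishes at $s=-\infty$.

**(B) Integrable operators** ([IIKS]; see also [CT] and [Xu, Proposition 1]). Let $\mathcal N=\binom11(1,-1)$. There is a unique matrix $\Psi=Ye^{ix\lambda\sigma_3}$, analytic off $\mathbb R$, with
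$$\Psi_+=\Psi_-(I-\sigma\mathcal N),\qquad Y=I+O(1/\lambda).$$
Here $Y-I$ is the Cauchy transform of a Schwartz function, $\det\Psi=1$, and $\Psi(-\lambda)=\sigma_1\Psi(\lambda)\sigma_1$. Moreover,
$$\partial_s\log D=-\frac1{2\pi i}\int_{\mathbb R}\partial_s\sigma\;\operatorname{tr}(\Psi_+^{-1}\Psi_+'\mathcal N)\,d\lambda .\tag{2.3}$$

**(C) Painlevé II** [FIKN, CK, TW]. Let $q$ be the Hastings–McLeod solution and let $\vartheta=\frac43\lambda^3+y\lambda$. For each real $y$, the Flaschka–Newell system has an entire solution $\Psi^0=(\psi_1,\psi_2)$ with $\det\Psi^0=1$ and $\Psi^0(-\lambda)=\sigma_1\Psi^0(\lambda)\sigma_1$, such that:

- $(\psi_1,\psi_2)e^{-i\vartheta\sigma_3}=I+O(1/\lambda)$ in closed subsectors of $|\arg(\pm\lambda)|<\pi/3$;
- $(\psi_1,\psi_1+\psi_2)e^{-i\vartheta\sigma_3}=I+O(1/\lambda)$ in closed subsectors of $0<\arg\lambda<\pi$.

The Lax matrix $\partial_\lambda\Psi^0(\Psi^0)^{-1}$ has determinant $(y+2q^2)^2-4q'^2$ at $\lambda=0$. Also $(\log F_2)'=q'^2-yq^2-q^4$. With $T(y)=\log F_2(y)-y^3/12$, these facts and the asymptotics of $q$ give
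$$\det\partial_\lambda\Psi^0(0)=-4T'(y),\qquad T'(y)=-\frac1{8y}+O(y^{-4})\quad(y\to-\infty).\tag{2.4}$$

The first identity has an exact counterpart for $D$, closely related to the PDE of [IIKS].

**Lemma 4.** $\partial_s\log D=-\frac12x^2+\frac12\det\Psi_+'(0)$.

*Proof.* The function $\det\Psi'=-\frac12\operatorname{tr}\big[(\Psi^{-1}\Psi')^2\big]$ tends to $x^2$ at infinity. Since $\mathcal N^2=0$,
$$\Psi_+^{-1}\Psi_+'=(I+\sigma\mathcal N)\Psi_-^{-1}\Psi_-'(I-\sigma\mathcal N)-\sigma'\mathcal N .$$
So the additive jump of $\det\Psi'$ across $\mathbb R$ is $\sigma'\operatorname{tr}(\Psi_+^{-1}\Psi_+'\mathcal N)$. Apply the Plemelj formula at $\lambda=0$, and use $\sigma'=-2\lambda\,\partial_s\sigma$ and (2.3). ∎

## 3. The phase function

In this section $\mu$ is a large parameter. Set
$$\rho=n'(\mu)^{-1/3}\asymp\mu^{1/6},\qquad\Lambda=\mu/\rho^2\asymp\mu^{2/3}.$$
For $z\notin(-\infty,0]$ let $k=i\rho z^{1/2}$. With $\mathcal C$ as in (A) for $s=\mu$, define
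$$g(z)=in(\mu)k-\mathcal C(k),\qquad w(z)=1/F(\mu+\rho^2z),\qquad e^{2\varphi}=e^{2g}/w .$$
For $\operatorname{Re}z\ge-\Lambda/2$ we take $\varphi=g+\frac12v(\mu+\rho^2z)$. The function $e^{2\varphi}$ is analytic off $(-\infty,0]$. By the Plemelj formula, $g_++g_-=\log w$ on $(-\infty,0)$.

**Lemma 5.** (i) We have $\varphi=\frac23z^{3/2}(1+\varphi_1)$, where $\varphi_1$ is analytic in $|z|<\Lambda/4$ and satisfies $|\varphi_1|\le C|z|/\Lambda$ there.

(ii) Let $W=\min(|z|^{3/2},\Lambda|z|^{1/2})$. With the upper sign for $\operatorname{Re}z=0$, and the lower sign for $|\arg z|\le\pi/6$,
$$|e^{\pm2\varphi}|\le e^{-cW},\qquad\big|e^{\pm2\varphi}-e^{\pm\frac43z^{3/2}}\big|\le C\Lambda^{-1}|z|^{5/2}e^{-cW}.$$

*Proof.* Put $\xi=\rho^2z$ and $\ell(\xi)=v(\mu+\xi)-\mu-\xi$. For $\operatorname{Re}\xi\ge-\mu/2$, the functions $\ell,\ell',\ell''$ are $O(e^{-c\mu})$. We have
$$2\mathcal C(k)=\frac{\xi^{1/2}}\pi\int\frac{v(\mu-u^2)}{u^2+\xi}du,\qquad 1=\frac{\xi^{1/2}}\pi\int\frac{du}{u^2+\xi},\qquad 2n(\mu)=\frac1\pi\int\frac{v(\mu)-v(\mu-u^2)}{u^2}du,$$
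the last by integration by parts. In terms of divided differences, these combine to give
$$2\varphi=\frac{\xi^{3/2}}\pi\int_{\mathbb R}\ell[\xi,0,-u^2]\,du=\frac{\xi^{3/2}}\pi\int_{\mathbb R}\frac{a(u)}{u^2+\xi}du+\ell_2(\xi),\tag{3.1}$$
where $a(u)=\ell'(0)-\ell[0,-u^2]$ and $\ell_2(\xi)=\ell(\xi)-\ell(0)-\ell'(0)\xi$.

(i) Let $|\xi|\le\mu/4$. The first integrand in (3.1) is $O(e^{-c\mu})$ for $u^2\le\mu/2$, and $O(u^{-2})$ otherwise. So the integral is analytic in $\xi$ and is $O(\mu^{-1/2})$. At $\xi=0$ it equals
$$\int_{\mathbb R}\int_0^1(1-t)\,v''(\mu-tu^2)\,dt\,du=\tfrac43\pi n'(\mu)=\tfrac43\pi\rho^{-3}.$$
The Schwarz lemma now gives (i).

(ii) By convexity, $a(u)$ is nonnegative and increasing in $|u|$. Moreover,
$$a(u)=(1-\mu/u^2)_++O(1/\mu).\tag{3.2}$$
For $u^2\ge\mu/2$ this holds because $v(t)-t_+$ is bounded. For smaller $u$ it follows by monotonicity.

Suppose $|\arg\xi|\le\pi/6$. Then $\xi^{3/2}/(u^2+\xi)$ has argument in $[-\pi/4,\pi/4]$. Keeping only $u^2\ge4\mu$ in (3.1) gives
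$$\operatorname{Re}2\varphi\ge c\,|\xi|^{3/2}(\mu+|\xi|)^{-1/2}-Ce^{-c\mu}\min(|\xi|,|\xi|^2)\ge cW .$$

Suppose $\xi=\pm it^2$ with $t>0$. Then $\operatorname{Re}\ell_2\le0$, because $|F(\mu+\xi)|\le F(\mu)$. Since $\int\frac{u^2-t^2}{u^4+t^4}du=0$, (3.1) gives
$$\operatorname{Re}2\varphi\le-\frac{t^3}{\sqrt2\,\pi}\int_{\mathbb R}\frac{(a(u)-a(t))(u^2-t^2)}{u^4+t^4}du .$$
The integrand is nonnegative. Keep only $|u|\ge4\sqrt\mu$ if $t\le2\sqrt\mu$, and only $|u|\le\sqrt\mu$ otherwise. By (3.2), the integral is at least $c\sqrt\mu/(\mu+t^2)$. So $\operatorname{Re}2\varphi\le-cW$.

This proves the first bound, which also holds for $e^{\pm\frac43z^{3/2}}$. For $|z|\ge\Lambda/4$, the second bound follows from the first. For $|z|<\Lambda/4$, use (i) and $|e^A-e^B|\le|A-B|\max(|e^A|,|e^B|)$. ∎

## 4. The no-gap phase and the critical window

For large $x$, take $\mu=\mu(x)$ in §3, so that $\rho^3=\mu'(x)$ and $\Lambda\asymp x^{4/3}$. Define
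$$\tau=(s-\mu)/\rho^2,\qquad y_*=-2^{1/3}\tau .$$
By (2.1),
$$y_*=\theta(x)\,y+O(x^{-8/3}),\qquad\theta(x)=1+O(x^{-4}).\tag{4.1}$$

**Proposition 6.** Fix $M>0$. For large $x$ and all $\tau\le M$,
$$\log D=-xP(s)+c_0(s)+\log F_2(y_*)+O(x^{-4/3}).$$

*Proof.* By (2.2), we must estimate $\det(I-\mathsf H^2)$.

First let $s\ge s_0$, with $s_0$ large. Put $\kappa=(2/n'(s))^{1/3}$ and $\tilde y=\kappa(x-n(s))$. In the derivation of (4.2) below, $\varphi$ is the phase of §3 with parameter $s$ in place of $\mu$. After a dilation, $\mathsf H$ has kernel $\mathcal A(\tilde y+u+u')$, where
$$\mathcal A(u)=\tfrac2\kappa\,h\big(2n(s)+2u/\kappa\big).$$
Only positive arguments of $h$ occur. By Jordan's lemma, the integral defining $h$ can be moved to the contour $\Gamma$ formed by the rays $\arg k=3\pi/4$ and $\arg k=\pi/4$. The term $-1$ then integrates to zero. Substituting $k=\kappa t/2$ gives
$$\mathcal A(u)=\frac1{2\pi}\int_\Gamma e^{2\varphi(z)+iut}dt,\qquad z=-2^{-4/3}t^2\in i\mathbb R,\qquad\tfrac43z^{3/2}=\tfrac i3t^3 .$$
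By Lemma 5(ii), for $u\ge\tilde y\ge-2M$,
$$|\mathcal A(u)-\operatorname{Ai}(u)|\le Cs^{-2/3}\int_0^\infty t^5e^{-c\min(t^3,\,s^{2/3}t)-ut/\sqrt2}\,dt\le Cs^{-2/3}(1+|u|)^{-6}.$$
So the dilated $\mathsf H$ differs from the operator $\mathsf A$ with kernel $\operatorname{Ai}(\tilde y+u+u')$ by $O(s^{-2/3}(1+|\tilde y|)^{-5})$ in Hilbert–Schmidt norm. Since $\det(I-\mathsf A^2)=F_2(\tilde y)\ge F_2(-2M)$,
$$\log\det(I-\mathsf H^2)=\log F_2(\tilde y)+O\big(s^{-2/3}(1+|\tilde y|)^{-5}\big)\qquad(s\ge s_0,\ \tilde y\ge-2M).\tag{4.2}$$

There are now three cases.

*Case $\mu/2\le s\le\mu+M\rho^2$.* Here $n''/n'=O(1/\mu)$. Hence $\tilde y=y_*(1+O(|y_*|/\Lambda))$, and the ratio $\tilde y/y_*$ lies between positive constants. As $(\log F_2)'$ decays exponentially at $+\infty$, we get $\log F_2(\tilde y)-\log F_2(y_*)=O(1/\Lambda)$. So (4.2) gives the claim.

*Case $s_0\le s\le\mu/2$.* Both $\tilde y$ and $y_*$ exceed $cx$, and (4.2) again gives the claim.

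*Case $s\le s_0$.* The function $V$ is uniformly bounded in the Sobolev algebra $W^{2,2}(\mathbb R)$. The same then holds for $V-2\mathcal C_+$ and for $e^{V-2\mathcal C_+}-1$. Thus $\int u^4|h|^2\le C$, and $\|\mathsf H\|_{HS}^2\le\int_{2x}^\infty u|h|^2=O(x^{-3})$. The term $\log F_2(y_*)$ is exponentially small. ∎

Define
$$\mathcal R(x,\tau)=\log D+\tfrac12sx^2-G(x)-T(y_*).$$
Comparing values at $s=\mu$ and derivatives in $s$ shows that
$$-xP(s)+c_0(s)=-\tfrac12sx^2+G(x)+\tfrac12\int_\mu^s(x-n(t))^2dt .$$
For bounded $\tau$, the last term is $\tau^3/6+O(1/\Lambda)=-y_*^3/12+O(1/\Lambda)$. So Proposition 6 gives
$$\mathcal R(x,\tau)=O(1/\Lambda)\qquad(-1\le\tau\le M).\tag{4.3}$$

## 5. The one-gap phase

**Proposition 7.** There are $x_0,\tau_0$ such that $|\partial_\tau\mathcal R|\le C\Lambda^{-1}\tau^{-3/2}$ for all $x\ge x_0$ and $\tau\ge\tau_0$.

No upper bound on $\tau$ is assumed. The proof takes five steps.

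### Step 1. A common form for the two problems

For $z\notin(-\infty,\tau]$ put $\omega=(z-\tau)^{1/2}$. We treat two cases together.

- *True case.* Use $\Psi(\lambda)$ at $\lambda=i\rho\omega$, with $g,w,\varphi$ from §3. Since $s-\lambda^2=\mu+\rho^2z$, we have $w=1-\sigma$.
- *Model case.* Use $\Psi^0(\lambda)$ with parameter $y_*$ at $\lambda=i2^{-1/3}\omega$, with $w=1$ and $g=\varphi=\frac23z^{3/2}$.

When the cases are compared, model quantities carry a superscript $0$. Let $\psi(\omega)$ be the first column of the matrix, and let $p(\omega)$ be the sum of its columns. In both cases the following hold.

**(P1)** The vector $p$ is entire, $p(-\omega)=\sigma_1p(\omega)$, and $\det(\psi,p)=1$. For $\omega\in i\mathbb R$,
$$\psi(\omega)+\sigma_1\psi(-\omega)=w\,p(\omega).$$

**(P2)** Put $\tilde p=p$ for $\operatorname{Re}z>0$ and $\tilde p=p-\psi/w$ for $\operatorname{Re}z<0$. For fixed parameters,
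$$(\psi,\tilde p)e^{-g\sigma_3}=I+O(z^{-1/2})\qquad(z\to\infty).$$

In the model case these follow from (C), because $i\vartheta=\frac23\omega^3+\tau\omega=g+O(z^{-1/2})$.

In the true case, (P1) follows from the jump and the symmetry in (B), using $\mathcal N\binom11=0$. For (P2), note that $n(\mu)=x$ gives $g=ix\lambda+O(z^{-1/2})$. Also, $(\psi,\tilde p)e^{-ix\lambda\sigma_3}$ equals $Y$ times a unipotent upper triangular matrix. Its off-diagonal entry is $e^{2ix\lambda}$ for $\operatorname{Re}z>0$, and $(1-F(\mu+\rho^2z))e^{2ix\lambda}$ for $\operatorname{Re}z<0$. Both are $O(z^{-1})$: where $\operatorname{Re}z\le-|z|/2$ the factor $1-F$ is exponentially small, and elsewhere $\operatorname{Im}\lambda\ge c|\lambda|$ for large $z$.

Put $Q=\det(\partial_\omega\psi,\partial_\omega p)|_{\omega=0}$. Lemma 4 gives $\partial_\tau(\log D+\frac12sx^2)=-Q/2$, and (2.4) gives $\partial_\tau T(y_*)=-Q^0/2$. Hence
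$$\partial_\tau\mathcal R=-\tfrac12(Q-Q^0).\tag{5.1}$$

### Step 2. Folding and opening lenses

Define
$$U(\omega)=\frac1{\sqrt2}\begin{pmatrix}-1/\omega&1/\omega\\ i&i\end{pmatrix},\qquad X(z)=U(\omega)\,(p,\,-i\omega\psi).$$
We have $U(-\omega)=U(\omega)\sigma_1$. By (P1), $\det X=1$, the first column of $X$ is entire in $z$, and
$$X_+=X_-\begin{pmatrix}1&(\tau-z)^{1/2}w\\0&1\end{pmatrix}\quad\text{on }(-\infty,\tau).$$
Also, $X$ is bounded near $\tau$, and $X_{22}(\tau)=0$.

Put
$$d=(\tau^{1/2}+z^{1/2})^{1/2},\qquad\chi=(\tau-z)^{1/2}/d^2,\qquad\gamma=e^{2\varphi}/\chi .$$
On $(-\infty,0)$ we have $d_+d_-=(\tau-z)^{1/2}$ and $\chi_+\chi_-=\gamma_+\gamma_-=1$. Let $S=X(de^g)^{\sigma_3}$ for $\operatorname{Re}z>0$, and let
$$S=X(de^g)^{\sigma_3}\begin{pmatrix}1&0\\\mp\gamma&1\end{pmatrix}\qquad\text{for }\operatorname{Re}z<0,\ \pm\operatorname{Im}z>0 .$$
Orient the real axis to the right and the imaginary half-axes towards $0$. The jump matrices of $S$ are
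$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }(-\infty,0),\qquad\begin{pmatrix}1&\gamma^{-1}\\0&1\end{pmatrix}\text{ on }(0,\tau),\qquad\begin{pmatrix}1&0\\\gamma&1\end{pmatrix}\text{ on }i\mathbb R .$$
Since $\omega=\pm i(\tau-z)^{1/2}$ for $\pm\operatorname{Im}z>0$, we have $S=U(\omega)(de^g\tilde p,\,-i\omega d^{-1}e^{-g}\psi)$ everywhere. So (P2) gives
$$S=N(z)\big(I+O(z^{-1/2})\big),\qquad N(z)=z^{-\sigma_3/4}\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.\tag{5.2}$$
The matrix $N$ has the same jump as $S$ on $(-\infty,0)$.

### Step 3. An invariant formula for $Q$

In $|z-\tau|\le\tau/2$ write
$$S=\hat S\begin{pmatrix}1&\eta\\0&1\end{pmatrix},\qquad\eta=\frac{\omega\,e^{-2\varphi}}{2i\,d^2}.$$
As $\eta_+-\eta_-=\gamma^{-1}$, the matrix $\hat S$ is analytic in this disc. We have $\hat S_{22}(\tau)=0$, and therefore $\hat S_{12}(\tau)\ne0$.

Consider $Z(\omega)=\operatorname{diag}(\omega,1)\,S\,\operatorname{diag}(1,1/\omega)$. It has the two expressions
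$$Z=U(1)\,(p,-i\psi)\,(de^g)^{\sigma_3}=\begin{pmatrix}\omega\hat S_{11}&\hat S_{12}+\eta\hat S_{11}\\\hat S_{21}&(\hat S_{22}+\eta\hat S_{21})/\omega\end{pmatrix}.$$
The functions $de^g$, $\hat S$ and $\eta/\omega$ are analytic in $z=\tau+\omega^2$, so they are even in $\omega$. The first expression gives $\det\partial_\omega Z(0)=Q$. The second gives $\det\partial_\omega Z(0)=\hat S_{11}(\tau)\hat S_{22}'(\tau)$. Thus
$$Q=\hat S_{11}\hat S_{12}\,\frac d{dz}\Big(\frac{\hat S_{22}}{\hat S_{12}}\Big)\Big|_{z=\tau}.\tag{5.3}$$
The right side of (5.3) is unchanged if $\hat S$ is multiplied on the left by a constant lower triangular matrix of determinant one.

### Step 4. The parametrix

Let $\alpha_j(z)=e^{2\pi ij/3}\operatorname{Ai}(e^{2\pi ij/3}z)$ and $\mathbf a_j=\sqrt{2\pi}\,(\alpha_j,-i\alpha_j')^t$. Then $\mathbf a_0+\mathbf a_1+\mathbf a_2=0$. The standard Airy parametrix in the four quadrants is
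$$A_1=(\mathbf a_0,-\mathbf a_2),\quad A_2=(-\mathbf a_1,-\mathbf a_2),\quad A_3=(-\mathbf a_2,\mathbf a_1),\quad A_4=(\mathbf a_0,\mathbf a_1).$$
Let $\Phi_j=N^{-1}A_je^{\frac23z^{3/2}\sigma_3}$, continued analytically to the $j$-th quadrant widened by $\pi/8$ on each side. The Airy asymptotics give, in that sector,
$$\Phi_j=I+O(z^{-3/2}),\qquad\Phi_j'=O(z^{-5/2}).\tag{5.4}$$

Fix a small $\delta<1/4$, and use the same radius $r=\delta\min(\tau,\Lambda)$ in both cases. In $|z|\le r$ let $f=z(1+\varphi_1)^{2/3}$, with powers $f^\beta=z^\beta(1+\varphi_1)^{2\beta/3}$. In the model case, $f=z$. Define
$$\Pi=\begin{cases}N\chi^{\sigma_3/2}\Phi_j(f)\chi^{-\sigma_3/2}&\text{in the $j$-th quadrant of }|z|<r,\\[2pt] N\begin{pmatrix}1&\eta\\0&1\end{pmatrix}&\text{in }|z-\tau|<\tau/2,\\[2pt] N&\text{elsewhere.}\end{cases}$$
In the first disc,
$$\Pi=\big[N\chi^{\sigma_3/2}N(f)^{-1}\big]\,A_j(f)\,\gamma^{\sigma_3/2}.$$
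The bracket has no jump and is $O(|z|^{-1/2})$ at $0$, so it is analytic. Hence, inside both discs, $\Pi$ is bounded, has determinant one, and has the same jumps as $S$.

It follows that $S\Pi^{-1}$ is analytic outside a contour made of the two circles, oriented clockwise, the segment $[r,\tau/2]$, and the half-lines $\pm i[r,\infty)$. Write its jump as $N(I+\Xi)N^{-1}$. We have $|\chi|\le1$ everywhere, and $|\chi|\ge c$ on $i\mathbb R$ and on $|z|=r$.

On $|z|=r$, we have $I+\Xi=\chi^{\sigma_3/2}\Phi_j(f)\chi^{-\sigma_3/2}$. By Lemma 5(i), $f-z=O(r^2/\Lambda)$. So, for small $\delta$, (5.4) gives
$$|\Xi|\le Cr^{-3/2},\qquad|\Xi-\Xi^0|\le Cr^{-1/2}\Lambda^{-1}.$$

On the rest of the contour, the only nonzero entry of $\Xi$ is $\gamma$, $\gamma^{-1}$ or $\eta$. The second circle lies in $|\arg z|\le\pi/6$. So Lemma 5(ii) gives
$$|\Xi|\le C|z|^{-3},\qquad|\Xi-\Xi^0|\le C\Lambda^{-1}|z|^{-3}.$$
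The bounds on $|\Xi|$ also hold for $|\Xi^0|$.

### Step 5. Comparison

Let $\tilde R(t)=r^{\sigma_3/4}(S\Pi^{-1})(rt)\,r^{-\sigma_3/4}$. Its jump on the rescaled contour $\Sigma$ is $J=N(t)(I+\Xi(rt))N(t)^{-1}$. In the norms of $L^1$, $L^2$ and $L^\infty$ on $\Sigma$, Step 4 gives
$$\|J-I\|+\|J^0-I\|\le Cr^{-3/2},\qquad\|J-J^0\|\le Cr^{-1/2}\Lambda^{-1}.\tag{5.5}$$

By (5.2), $\tilde R$ is bounded. At infinity its diagonal entries tend to $1$ and its $(1,2)$ entry tends to $0$. Cauchy's formula therefore gives $\tilde R=L_0R$, where $L_0$ is a constant unipotent lower triangular matrix and
$$R(t)=I+\frac1{2\pi i}\int_\Sigma\frac{R_-(t')(J(t')-I)}{t'-t}dt' .$$

The contour $\Sigma$ has five pieces, each a circle, segment or half-line. So the Cauchy operator on $L^2(\Sigma)$ is bounded by an absolute constant [Da]. For large $x_0$ and $\tau_0$, the radius $r$ is large, and the equation for $R_-$ is solved by a Neumann series. With (5.5) and the resolvent identity, this gives
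$$\|R_--I\|_2\le Cr^{-3/2},\qquad\|R_--R_-^0\|_2\le Cr^{-1/2}\Lambda^{-1}.$$
The same two bounds then hold in $L^1$ for the density $R_-(J-I)$ and for the difference of the two densities.

Let $|z-\tau|\le\tau/4$. Then $z/r$ is at distance at least $\tau/(4r)$ from $\Sigma$. Put
$$\hat R(z)=(\tau/r)^{\sigma_3/4}R(z/r)(\tau/r)^{-\sigma_3/4}.$$
The distance gains a factor $r/\tau$, and the conjugation loses at most $(\tau/r)^{1/2}$. So
$$\hat R-I=O(r^{-1}\tau^{-1/2}),\qquad\hat R-\hat R^0=O(\Lambda^{-1}\tau^{-1/2}).\tag{5.6}$$

In this disc, $\hat S=L\hat R(z)N(z/\tau)$, where $L=r^{-\sigma_3/4}L_0(\tau/r)^{-\sigma_3/4}$. By Step 3, $L$ drops out of (5.3). Since $N_{12}(1)\ne0$, the quantity $\tau Q$ is a fixed smooth function of $(\hat R(\tau),\tau\hat R'(\tau))$ near $(I,0)$. Cauchy's estimate and (5.6) give
$$\tau(Q-Q^0)=O(\Lambda^{-1}\tau^{-1/2}).$$
With (5.1), this proves Proposition 7. ∎

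## 6. Bounded $x$

**Proposition 8.** The function $\mathcal B$ is positive and continuous on $[0,\infty)$. For fixed $x_1$, uniformly in $0<x\le x_1$ as $s\to\infty$,
$$\log D(x,s)=\log D_{\sin}(x\sqrt s)+2\log\mathcal B(x)+O(s^{-1/2}).$$

*Proof.* We use the following standard fact. Suppose a Hilbert space of functions has reproducing kernel $K$, and a real weight $\beta$ satisfies $\int|\beta(\xi)|K(\xi,\xi)d\xi<\infty$. Then the form $\int\beta|\phi|^2$ defines an operator $\mathsf T$ whose trace norm is at most this integral, and $\det(I+\mathsf T)=\det(I+\beta K)$.

We also use $|b(\xi)|\le Ce^{-c|\xi|}$ and $|J_0(t\sqrt\xi)|\le e^{t\sqrt{\xi_-}}$, where $\xi_-=\max(-\xi,0)$.

*Splitting by parity.* Put $m(\xi)=1+\xi/s$. Let $\mathcal H_\alpha$ be the space of entire $\phi$ such that $\phi(k^2)$ has exponential type at most $x$ in $k$, and
$$\|\phi\|_\alpha^2=\int_0^\infty|\phi|^2m^\alpha d\xi<\infty .$$
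We need $\alpha\in\{0,\pm\frac12,\pm2\}$. The descriptions below show that these are reproducing kernel Hilbert spaces. Call their kernels $K_\alpha$.

By the Paley–Wiener theorem for the Hankel transform, $\mathcal H_0$ consists of the functions $\int_0^xf(t)J_0(t\sqrt\xi)\,t\,dt$, with squared norm $2\int_0^x|f|^2t\,dt$. So $K_0$ is the kernel from §1. On $\mathcal H_0$, the form $\|\phi\|_0^2+\int b|\phi|^2=\int_{\mathbb R}|\phi|^2/F(-\xi)\,d\xi$ is positive definite. Hence $\mathcal B>0$. Continuity follows from the Fredholm series and Hadamard's inequality.

The sine kernel is the projection onto the Paley–Wiener space of type $x$. On that space, $D$ and $D_{\sin}(x\sqrt s)$ are the determinants of the forms $\int(1-\sigma)|f|^2$ and $\int_{|\lambda|>\sqrt s}|f|^2$. The second form defines an equivalent norm, and the difference of the two forms is $\int b(\lambda^2-s)|f|^2$.

Write even functions as $\phi(\lambda^2-s)$ and odd functions as $\lambda\phi(\lambda^2-s)$. The even and odd subspaces become $\mathcal H_{-1/2}$ and $\mathcal H_{1/2}$. Therefore
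$$\frac{D(x,s)}{D_{\sin}(x\sqrt s)}=\prod_{\alpha=\pm1/2}\det(I+b\,m^\alpha K_\alpha)_{L^2(-s,\infty)} .\tag{6.1}$$

*Comparing the kernels.* The norms increase with $\alpha$, so the kernels decrease in the positive semidefinite order [Ar]. We claim that, for all $\xi>-s$,
$$K_{-2}(\xi,\xi)-K_2(\xi,\xi)\le Cs^{-1/2}(1+\xi^2)e^{8x\sqrt{|\xi|}}.\tag{6.2}$$

Multiplication by $m$ maps $\mathcal H_2$ isometrically onto $\{\phi\in\mathcal H_0:\phi(-s)=0\}$. Division by $m$ maps $\mathcal H_{-2}$ isometrically onto $\mathcal H_0+\mathbb C(\xi+s)^{-1}\subset L^2(0,\infty)$. Let $\mathsf I,\mathsf K$ be the modified Bessel functions of order zero. The component of $(\xi+s)^{-1}$ orthogonal to $\mathcal H_0$ is
$$u(\xi)=\frac1{\xi+s}-\int_0^x\mathsf K(t\sqrt s)J_0(t\sqrt\xi)\,t\,dt=\int_x^\infty\mathsf K(t\sqrt s)J_0(t\sqrt\xi)\,t\,dt .$$
Consequently
$$m^2K_2(\xi,\xi)=K_0(\xi,\xi)-\frac{K_0(\xi,-s)^2}{K_0(-s,-s)},\qquad m^{-2}K_{-2}(\xi,\xi)=K_0(\xi,\xi)+\frac{u(\xi)^2}{\|u\|^2}.\tag{6.3}$$

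Let $t_0=x\sqrt s$. For $\xi\ge-s/4$, the two quotients in (6.3) are at most $s^{-1}e^{2x\sqrt{\xi_-}}$ times, respectively,
$$\frac{\big(\int_0^{t_0}\mathsf I(t)\,t\,dt\big)^2}{\int_0^{t_0}\mathsf I(t)^2\,t\,dt}\qquad\text{and}\qquad\frac{\big(\int_{t_0}^\infty\mathsf K(t)e^{(t-t_0)/2}\,t\,dt\big)^2}{\int_{t_0}^\infty\mathsf K(t)^2\,t\,dt}.$$
Both are $O(1+t_0)$. They are bounded for $t_0\le1$, and for $t\ge1$ we have $\mathsf I\asymp t^{-1/2}e^t$ and $\mathsf K\asymp t^{-1/2}e^{-t}$. Also $|m^2-m^{-2}|\le C(1+\xi^2)/s$. This proves (6.2) for $\xi\ge-s/4$.

For $-s<\xi<-s/4$, the first expression for $u$ gives $|mu|\le2e^{t_0}/s$, while $\|u\|^2\ge cs^{-1}e^{-2t_0}$. So $K_{-2}(\xi,\xi)\le Ce^{4t_0}\le Ce^{8x\sqrt{|\xi|}}$, and (6.2) holds in this range too.

*Conclusion.* Let $\alpha=\pm\frac12$. The kernel $K_\alpha-K_0$ is semidefinite. Hence the trace norm of $|bm^\alpha|^{1/2}(K_\alpha-K_0)|bm^\alpha|^{1/2}$ is the modulus of its trace, which is $O(s^{-1/2})$ by (6.2). So replacing $K_\alpha$ by $K_0$ in (6.1) costs $O(s^{-1/2})$. Next,
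$$\int_{\mathbb R}|b|\,\big|m^\alpha1_{\xi>-s}-1\big|\,K_0(\xi,\xi)\,d\xi=O(1/s).$$
Therefore each factor in (6.1) is $\mathcal B(x)+O(s^{-1/2})$. Since $\mathcal B$ is bounded below on $[0,x_1]$, we may take logarithms. ∎

**Proposition 9.** For the Fermi weight, $\mathcal B(x)=e^{\pi^2x^4/96}$.

*Proof.* We compare the classical Meixner–Pollaczek and Laguerre Hankel determinants. For $0<t<1$,
$$\int_{\mathbb R}\frac{e^{-t\xi}}{1+e^{-\xi}}d\xi=\frac\pi{\sin\pi t},\qquad\int_0^\infty e^{-t\xi}d\xi=\frac1t .$$
Let $H_1(t)$ be either function. In both cases $(\log H_1)''=H_1^2$. The moment determinants $H_N=\det[(-\partial_t)^{i+j}H_1]_{i,j=0}^{N-1}$ satisfy the Toda relation $H_{N+1}H_{N-1}=H_N^2(\log H_N)''$. By induction,
$$H_N=H_1^{N^2}\prod_{j<N}j!^2 .$$
Writing the ratio of the two determinants in the basis of Laguerre polynomials gives
$$\Big(\frac{\pi t}{\sin\pi t}\Big)^{N^2}=\det(I+bK^{(N)})_{L^2(\mathbb R)},\qquad K^{(N)}(\xi,\xi')=t\,e^{-t(\xi+\xi')/2}\sum_{j<N}L_j(t\xi)L_j(t\xi').$$

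Put $t=x^2/(4N)$ and let $N\to\infty$. The left side tends to $e^{\pi^2x^4/96}$. From $L_j(t\xi)=\sum_k\binom jk(-t\xi)^k/k!$ we get, uniformly in $j<N$,
$$L_j(t\xi)-J_0(2\sqrt{jt\xi})\to0,\qquad|L_j(t\xi)|\le e^{x\sqrt{|\xi|}}.$$
By convergence of Riemann sums, $K^{(N)}\to K_0$ pointwise. Since $|b|\le e^{-|\xi|}$, Hadamard's inequality and dominated convergence show that the Fredholm series tends to $\mathcal B(x)$. ∎

## 7. Proof of the main results

By Proposition 9, it remains to prove Theorem 3 for a general weight.

**Part (b).** By (4.1), $\log F_2(y_*)=\log F_2(y)+O(x^{-8/3})$ for $y\ge-M$. Now apply Proposition 6.

**Part (a).** Let $x_0$ be large. First suppose $x\ge x_0$ and $y<0$. By (4.1), $\tau\ge-1$ and $2+\tau\asymp1+|y|$.

Combine Proposition 7 with (4.3) for $M=\tau_0$. It follows that the limit $\mathcal R(x,\infty)$ exists, that it is $O(x^{-4/3})$, and that
$$\mathcal R(x,\tau)=\mathcal R(x,\infty)+O\big(x^{-4/3}(1+|y|)^{-1/2}\big).$$
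This error is $O(\varepsilon)$, because
$$|y|=2^{1/3}(\pi^2x/2)^{-2/3}\,s(1-l^2)\tag{7.1}$$
and $x^{2/3}+s(1-l)\asymp s^{1/3}+s(1-l)$.

By (2.4) and (4.1),
$$T(y_*)=T(y)-\tfrac18\log\theta(x)+O\big(x^{-8/3}(1+|y|)^{-1}\big).$$
By the definition of $\Delta$ and (7.1),
$$T(y)=\Delta(y)-\tfrac18\log\big(s(1-l^2)\big)+\tfrac1{12}\log(\pi^2x/2)+\zeta'(-1).$$
Collecting the terms that do not depend on $s$ into a function $\Theta(x)$, we obtain
$$\log D=-\tfrac12sx^2-\tfrac18\log\big(s(1-l^2)\big)+\Delta(y)+\Theta(x)+O(\varepsilon),\tag{7.2}$$
$$\Theta(x)=G(x)+\tfrac1{12}\log(\pi^2x/2)+\zeta'(-1)+O(x^{-4/3}).\tag{7.3}$$

Now fix $x\ge x_0$ and let $s\to\infty$ in (7.2). Proposition 8, (1.1) and (1.2) give the exact identity
$$\Theta(x)=2\log\mathcal B(x)-\tfrac14\log x+\tfrac1{12}\log2+3\zeta'(-1).\tag{7.4}$$
Comparing (7.3) with (7.4) proves (1.4).

Insert (7.4) into (7.2) and use (1.1), whose error $1/(x\sqrt s)$ is $O(\varepsilon)$. This gives
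$$\log D=\log D_{\sin}(x\sqrt s)+2\log\mathcal B(x)-\tfrac18\log(1-l^2)+\Delta(y)+O(\varepsilon)$$
for $x\ge x_0$.

For $x\le x_0$ the same formula follows from Proposition 8. In that range $\varepsilon\asymp s^{-1/2}$, $l^2=O(1/s)$ and $\Delta(y)=O(s^{-3/2})$.

**Corollary 2.** Since $s>\pi^2x^2/4$, (7.1) gives $|y|^{3/2}\ge c\,x\sqrt s\,(1-l)^{3/2}$. So $\Delta(y)$, $\varepsilon$ and the error in (1.1) are all $O\big(1/(x\sqrt s\,(1-l)^{3/2})\big)$. Substituting (1.1) into part (a) gives the corollary. ∎
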